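\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Exact laws for the synchronization time in coupled logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the time $t_s$ that a ring of $N$ fully chaotic logistic maps, with power law coupling and random initial conditions, needs to synchronize to a precision $\delta$. For coupling strength $3/4<\varepsilon<1$ inside the synchronization domain, we prove that as $N\to\infty$ this time is given, to within one iteration, by a deterministic formula that does not contain the range of the interaction. It is of order $\ln N$, so it does not saturate at any lattice size. For fixed $N$ and Lyapunov dimension $1<D<2$, we prove that $t_s=(D-1)\log_2(1/\delta)+O(\ln\ln(1/\delta))$ for almost every initial condition, and that the averaged time has the same leading term. This turns a correlation found in simulations into an exact law of the nonlinear system.
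\end{abstract}

\maketitle

An extended system can lose the differences among its parts and still remain chaotic as a whole. Coupled map lattices are among the simplest models in which this complete synchronization occurs \cite{kaneko,sync}. Linear analysis tells for which parameters the synchronized state is stable. It does not tell how long a lattice started far from that state takes to reach it.

Here we address this question for chaotic logistic maps with power law interactions. From simulations of this model, Pinto, Lunardi, Saleh and Batista \cite{pinto} concluded that the averaged synchronization time saturates with the lattice size, $N=385$ being enough to represent the thermodynamic limit. They also found this time to be strongly correlated with the Lyapunov dimension, and left the reason open. The Lyapunov spectrum of the synchronized state is known \cite{spectrum}, and relaxation at the rate of the largest transversal exponent was observed numerically and described by the linearized dynamics in \cite{anteneodo}. Long transients were studied for discontinuous maps in \cite{cencini,pereira}. Rigorous work has given basins of positive volume \cite{basins}, synchronization of small rings \cite{lin}, and mean field limits for globally coupled maps \cite{chaos}. Our purpose is to derive the synchronization time from the nonlinear dynamics, first for large lattices and then for high precision.

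We consider an odd number $N=2N'+1\ge3$ of sites on a ring, evolving by
\begin{equation}
x_{n+1}=Wf(x_n),\qquad W=c\,\openone+\varepsilon K,\qquad c=1-\varepsilon ,
\end{equation}
where $f(x)=4x(1-x)$ and $0\le\varepsilon\le1$. Functions and products of vectors act site by site. The coupling is $K_{ii}=0$ and $K_{ij}=r_{ij}^{-\alpha}/\eta$, where $\alpha\ge0$, $r_{ij}$ is the distance along the ring and $\eta=2\sum_{r=1}^{N'}r^{-\alpha}$. The initial amplitudes are independent and uniform in $[0,1]$. If $d_n$ is the Euclidean distance from $x_n$ to the diagonal, the \emph{synchronization time} at precision $\delta$ is
\[
t_s=\min\{n:\ d_n<\delta\}.
\]
The simulations of \cite{pinto} use $\delta=10^{-16}$. We treat the exact dynamics, without roundoff.

The synchronized state has the Lyapunov exponent $\lambda_1=\ln2$ and the doubly degenerate transversal exponents \cite{spectrum}
\[
\ln|2(c+\varepsilon\kappa_k)|,\qquad
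\kappa_k=\frac2\eta\sum_{r=1}^{N'}r^{-\alpha}\cos\frac{2\pi kr}{N},\qquad 1\le k\le N'.
\]
The largest of these is $\lambda_2=\ln2\mu$, with $\mu=\max_k|c+\varepsilon\kappa_k|$. The \emph{synchronization domain} is $\lambda_2<0$, that is, $\mu<1/2$.

In the variable $z=1-2x\in[-1,1]^N$ the model reads $z_{n+1}=WT(z_n)$, with $T(z)=2z^2-1$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, a bar for the average over sites, and $Pz=z-\bar z$. Put
\[
m_n=\bar z_n,\quad u_n=Pz_n,\quad v_n=\overline{u_n^2},\quad
q_n=\sqrt{m_n^2+v_n},\quad s_n=\sqrt{1-m_n^2}.
\]
Then $d_n=|u_n|/2$ and
\begin{gather}
m_{n+1}=T(m_n)+2v_n,\qquad u_{n+1}=W(4m_nu_n+2Pu_n^2),\label{mu}\\
s_{n+1}^2=4q_n^2(s_n^2-v_n),\qquad v_n\le2\|u_n\|s_n^2 .\label{s}
\end{gather}
The last inequality holds because the positive and negative parts of $u_n$ have the same average, which is at most $1-|m_n|\le s_n^2$. Since $T$ is $4$-Lipschitz on $[-1,1]$, we also have
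\begin{equation}
|u_{n+1}|\le4\mu|u_n| .\label{lip}
\end{equation}
We shall often use the consequence $s_{n+j}\le2^jq_n$ of (\ref{s}), valid for $j\ge1$. It says that a lattice which passes close to the critical point $z=0$ needs a long time to return there. The letter $C$ denotes positive constants, and auxiliary symbols are local to the proof of each theorem.

We begin with the thermodynamic limit. Let $\xi$ be uniform in $[-1,1]$ and consider the mean field recursion \cite{meanfield}
\begin{equation}
g_0(\xi)=\xi,\qquad g_{n+1}=cT(g_n)+\varepsilon\,\E T(g_n).
\end{equation}
Each $g_n$ is a polynomial, and its variance $V_n$ is a polynomial in $\varepsilon$ alone. Define
\begin{equation}
\tau_N(\delta)=\min\{n:\ NV_n<4\delta^2\},\qquad L_N=\frac{\ln N}{2|\ln 2c|}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $\delta>0$, $3/4<\varepsilon<1$ and $\alpha\ge0$ such that $\limsup_{N\to\infty}\lambda_2<0$. For every $0<\gamma<1$, with probability $1-O(\ln^{-2}N)$,}
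\begin{equation}
\tau_N((1+\gamma)\delta)\le t_s\le\tau_N((1-\gamma)\delta).\label{conc}
\end{equation}
\emph{In particular $|t_s-\tau_N(\delta)|\le1$ with probability tending to one. Moreover,}
\begin{equation}
\liminf_{N\to\infty}\frac{\tau_N(\delta)}{L_N}\ge\frac12,\qquad
\limsup_{N\to\infty}\frac{\tau_N(\delta)}{L_N}=1 .\label{log}
\end{equation}

The reason for (\ref{conc}) is that chaos amplifies the sampling error of the mean field to $2^nN^{-1/2}$, while the spread of the sites decays as $(2c)^n$. The resulting error in $d_n$ is about $(4c)^n$, which vanishes for $\varepsilon>3/4$.

\medskip\noindent\emph{Proof.} (i) \emph{The mean field.} In this part only, $m_n,q_n,s_n$ refer to the distribution of $g_n$. They obey (\ref{s}) with $v_n=V_n$. Let $B_n=\max|g_n|$, let $w_n>0$ be the length of the range of $g_n$, and put $\ell_n=\prod_{k<n}4cB_k$. Then $g_n$ is $\ell_n$-Lipschitz and $w_n\le2\ell_n\le2(4c)^n$. Since $w_n\le2B_n$,
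\[
w_{n+1}=2c\left[B_n^2-(B_n-w_n)_+^2\right]\ge4cB_nw_ne^{-w_n/B_n}.
\]

Call a time $k\ge1$ exceptional if $B_k\le(4c)^{k/2}$. For two such times $k<k'$ we have $\sqrt{1-4c}\le s_{k'}\le2^{k'-k}(4c)^{k/2}$, so there are $O(\ln n)$ of them before time $n$. At the other times $w_k/B_k\le2(4c)^{k/2}$. Hence $\sum_{k<n}w_k/B_k=O(\ln n)$ and $w_n\ge(n+2)^{-C}\ell_n$. Also, $|g_n-m_n|\ge w_n/4$ on an interval of length $w_n/4\ell_n$, so $V_n\ge w_n^3/128\ell_n$. Therefore
\begin{equation}
\sqrt{V_n}\le\ell_n\le(n+2)^C\sqrt{V_n}\le(n+2)^CB_n .\label{mf1}
\end{equation}

If $w_k\le B_k/2$, then $1\le B_k/q_k\le e^{2w_k/B_k}$. At the remaining $O(\ln n)$ times, $1\le B_k/q_k\le2w_k/\sqrt{V_k}\le(k+2)^C$. As $V_k<s_k^2$ and $V_k/s_k^2\le2w_k$, Eq.~(\ref{s}) shows that $\prod_{k<n}2q_k$ lies between two constant multiples of $s_n$. Thus $\ell_n=(2c)^ns_ne^{o(n)}$.

The inequality $q_p\le3/5$ holds at $p=0$. It holds infinitely often, since otherwise $s_n$ would diverge. At such times $s_p\ge4/5$, so $\sqrt{V_p}=(2c)^pe^{o(p)}$. If $p$ is the last such time before $n$, then $s_n\ge q_p/C\ge\sqrt{V_p}/C$. We conclude that
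\begin{equation}
(2c)^{2n}e^{-o(n)}\le\ell_n\le(2c)^ne^{o(n)},\label{mf2}
\end{equation}
and that the upper rate is attained infinitely often. Finally, $\sqrt{V_{n+1}}\le4c\sqrt{V_n}$. These facts give (\ref{log}). They also show that the two ends of (\ref{conc}) differ by at most one when $\gamma$ is small.

(ii) \emph{Sampling errors.} The eigenvalue $\kappa_1$ is nondecreasing in $\alpha$, because raising $\alpha$ shifts weight to smaller $r$. At $\alpha=3/4$ it tends to
\[
\int_0^1\cos(\pi t^4)\,dt\ge1-\frac{\pi^2}{18}+\frac{\pi^4}{408}-\frac{\pi^6}{18000}>\frac12 .
\]
Since $\mu\ge\kappa_1$, the hypothesis forces $\alpha<3/4$. Hence $\varrho^2:=\sum_jK_{ij}^2=O(N^{-1}\ln N+N^{2\alpha-2})$, so $\varrho\le N^{-1/4-\theta_0}$ for some $\theta_0>0$ and large $N$. Splitting the sum for $\kappa_k$ at $r=N/k$ and summing by parts gives $|\kappa_k|\le Ck^{\alpha-1}$, and so ${\rm Tr}\,K^4\le C$.

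Let $\tau=\tau_N((1-\gamma)\delta)$, which is of order $\ln N$. We write $X\lesssim Y$ for $X\le N^{o(1)}Y$, with a deterministic factor uniform over times up to $\tau$. Put $K_0=KP$. With probability $1-O(\ln^{-2}N)$ the following hold for all Lipschitz functions $\phi,\psi$ on $[-1,1]$ simultaneously:
\begin{equation}
\begin{gathered}
|\overline{\phi(z_0)}-\E\phi|\lesssim N^{-1/2}\Lip\phi,\qquad
\|K_0\phi(z_0)\|\lesssim\varrho\Lip\phi,\\
\big|K[\psi(z_0)K_0\phi(z_0)]\big|\lesssim(\max|\psi|+\Lip\psi)\Lip\phi .
\end{gathered}\label{samp}
\end{equation}
Here $\E\phi=\frac12\int_{-1}^1\phi$, even if $\phi$ depends on the sample.

To see this, write $\phi(z_0)-\E\phi=\int_{-1}^1\phi'(t)\chi_t\,dt$, where $\chi_t$ is the vector of centered indicators of the events $z_0^{(i)}>t$, and do the same for $\psi$. We have $\E|\bar\chi_t|\le N^{-1/2}$ and $\E|K^2\chi_t|^2\le{\rm Tr}\,K^4$. Hoeffding's inequality gives $\E\|K_0\chi_t\|\le C\varrho\sqrt{\ln N}$. Since $K_{ii}=0$, the matrix of second moments of the vector $\chi_{t'}K\chi_t$ has diagonal entries at most $\varrho^2$ and other entries between $0$ and $K_{ij}^2$. Its norm is thus at most $2\varrho^2$, and $\E|K(\chi_{t'}K\chi_t)|^2\le2N\varrho^4\le2$. Integrate these four bounds over $t$ and $t'$ and apply Markov's inequality with a factor $\ln^2N$. This gives (\ref{samp}), because $K_0\phi(z_0)=K[\phi(z_0)-\E\phi]-[\overline{\phi(z_0)}-\E\phi]$.

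(iii) \emph{Comparison with the lattice.} Assume (\ref{samp}). For large $N$ the matrix $W_0=c\,\openone+\varepsilon K_0$ has norm at most a fixed $\mu_0\in(c,1/2)$. Consider a map driven by the actual mean of the lattice,
\[
G_0(\xi)=\xi,\qquad G_{k+1}=cT(G_k)+\varepsilon m_{k+1}.
\]
Put $y_k=G_k(z_0)$ and $e_k=z_k-y_k$. We split $e_k=a_k+r_k$, with $a_0=r_0=0$, according to
\begin{align}
e_{k+1}&=2W_0[(z_k+y_k)e_k]+\varepsilon K_0T(y_k),\label{e}\\
a_{k+1}&=4c\,y_ka_k+\varepsilon K_0T(y_k),\label{a}\\
r_{k+1}&=2W_0[(z_k+y_k)r_k+e_ka_k]+4\varepsilon K_0(y_ka_k).\label{r}
\end{align}
Let $\Delta_k=\max|G_k-g_k|$, $b_k=B_k+\Delta_k+\|e_k\|$ and $\Pi_k=\prod_{l<k}4b_l$. Then $b_k$ bounds $|g_k|$, $|G_k|$ and $\|z_k\|$. The functions $g_k$ and $G_k$ are $c^k\Pi_k$-Lipschitz, and $T(G_k)$ is $c^k\Pi_{k+1}$-Lipschitz.

We prove by induction on $n\le\tau-1$ that, for a small fixed $\theta>0$,
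\begin{equation}
\Delta_k+\|e_k\|\le N^{-\theta}B_k\qquad(k<n).\label{boot}
\end{equation}
If this holds, then for $k\le n$ we have $c^k\Pi_k\le2\ell_k\lesssim\sqrt{V_k}\le b_k$ and $\Pi_k\lesssim2^k$, by (\ref{mf1}) and (\ref{mf2}). We claim that for $k\le n+1$
\begin{equation}
\|a_k\|\lesssim\varrho c^k\Pi_k,\quad |r_k|\lesssim\mu_0^k\Pi_k,\quad
\|e_k\|\lesssim\varrho\mu_0^k\Pi_k,\quad \Delta_k\lesssim N^{-1/2}\Pi_k .\label{four}
\end{equation}
Each bound comes from a recursion $X_{k+1}\le4\nu b_kX_k+S_k$ with $X_0=0$ and $S_k\lesssim S\nu^k\Pi_{k+1}$, where $\nu$ is $c$, $\mu_0$ or $1$. Dividing by $\nu^{k+1}\Pi_{k+1}$ and summing gives $X_k\lesssim S\nu^k\Pi_k$.

In this way (\ref{a}) gives the first bound, and (\ref{e}) gives $|e_k|\lesssim\varrho\sqrt N\mu_0^k\Pi_k$. As $\varrho^2\sqrt N\le1$, it follows that $|e_ka_k|\lesssim\mu_0^k\Pi_{k+1}$ for $k\le n$. Next,
\[
y_ka_k=\varepsilon\sum_{l<k}\psi_l(z_0)K_0T(y_l),\qquad \psi_l=G_k\prod_{l<i<k}4cG_i .
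\]
Since $\Lip G_i\lesssim b_i$, both $\max|\psi_l|$ and $\Lip\psi_l$ are $\lesssim c^{k-l}\Pi_{k+1}/\Pi_{l+1}$. Thus $|K(y_ka_k)|\lesssim c^k\Pi_{k+1}$, and (\ref{r}) gives the second bound. The third follows from
\[
\|e_{k+1}\|\le4cb_k\|e_k\|+8b_k\|a_k\|+4b_k\varrho|r_k|+\|K_0T(y_k)\| .
\]
For the fourth, average the identity $T(z_k)-T(y_k)=2(z_k+y_k)r_k+2e_ka_k+4y_ka_k$ over the sites. As $K$ preserves averages, the preceding bounds and (\ref{samp}) give $|m_{k+1}-\E T(G_k)|\lesssim N^{-1/2}\Pi_{k+1}$. It remains to use $\Delta_{k+1}\le4b_k\Delta_k+|m_{k+1}-\E T(G_k)|$.

If $n\le\tau-2$, the definition of $\tau$ gives $4cB_n\ell_n=\ell_{n+1}\gtrsim N^{-1/2}$. By (\ref{mf1}), $B_n\gtrsim N^{-1/4}$. Therefore
\[
\|e_n\|/B_n\lesssim N^{-\theta_0},\qquad
\Delta_n/B_n\lesssim\min\{2^nN^{-1/4},(4c)^n\}.
\]
The minimum is at most a fixed negative power of $N$, as one sees by comparing $n$ with $\frac18\log_2N$. This closes the induction for small $\theta$, so (\ref{four}) holds for all $k\le\tau$.

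Differentiating the recursions for $G_k$ and $g_k$ gives $\Lip(G_n-g_n)\le c^n\Pi_n\sum_{k<n}\Delta_k/b_k$. Consequently, for $n\le\tau$,
\begin{equation}
\big|2d_n-|Pg_n(z_0)|\big|\lesssim
\sqrt Nc^n\Pi_n\Big(\varrho+\sum_{k<n}\frac{\Delta_k}{b_k}\Big)+(2\mu_0)^n .\label{err}
\end{equation}
Applying (\ref{samp}) to $g_n$ and $(g_n-\E g_n)^2$, and using (\ref{mf1}), we get $|Pg_n(z_0)|^2=NV_n(1+o(1))$.

We check that each term on the right of (\ref{err}) is at most a negative power of $N$ times $1+\sqrt{NV_n}$. For the last term this is clear if $n$ exceeds a small multiple of $\ln N$, and for smaller $n$ we have $\sqrt{NV_n}\ge N^{1/4}$ by (\ref{mf2}). For the first term and $n<\tau$ it follows from (\ref{boot}). For $n=\tau$ we have $\ell_{\tau-1}^2\lesssim\ell_\tau\lesssim N^{-1/2}$, whence
\[
\ell_{\tau-1}\|e_{\tau-1}\|\lesssim N^{-1/2},\qquad
\ell_{\tau-1}\Delta_{\tau-1}\lesssim(4c)^\tau N^{-1/2}.
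\]
Thus $\sqrt Nc^\tau\Pi_\tau\lesssim1$. The summands with $k<\tau-1$ are covered by (\ref{boot}), and the summand $k=\tau-1$ contributes $\lesssim(4c)^\tau$. We have shown that
\[
|2d_n-\sqrt{NV_n}|=o(1)\,(1+\sqrt{NV_n})
\]
uniformly for $n\le\tau$, which implies (\ref{conc}). \hfill$\square$

\medskip
Hence, for all these parameters, the averaged time $\langle t_s\rangle$ diverges with $N$. No finite size, $N=385$ included, represents its thermodynamic limit. The growth of $t_s$ is only logarithmic, and can look like a plateau over a limited range of sizes.

We now turn to the Lyapunov dimension \cite{ky}. With the exponents in decreasing order, let $p$ be the largest index such that $\lambda_1+\dots+\lambda_p\ge0$. Then $D=p+(\lambda_1+\dots+\lambda_p)/|\lambda_{p+1}|$ if $p<N$, and $D=N$ otherwise. The condition $1<D<2$ is equivalent to $0<\mu<1/4$, and in that case $D-1=\ln2/|\lambda_2|$.

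\medskip\noindent\textbf{Theorem 2.} \emph{Fix $N$, $\alpha$ and $\varepsilon$.}

\emph{(a) If $1<D<2$, then for almost every initial state in $[0,1]^N$}
\begin{equation}
\lim_{n\to\infty}\frac{d_n\,e^{-n\lambda_2}}{\sqrt{\bar x_n(1-\bar x_n)}}\quad\mbox{\emph{exists and lies in }}(0,\infty).\label{law}
\end{equation}
\emph{As $\delta\to0$,}
\begin{equation}
t_s=(D-1)\log_2\frac1\delta+O\Big(\ln\ln\frac1\delta\Big)\ \ \mbox{\emph{almost surely}},\qquad
\frac{\langle t_s\rangle}{\log_2(1/\delta)}\to D-1 .\label{main}
\end{equation}

\emph{(b) For any $0<\mu<1/2$, the relations (\ref{law}) and $t_s=|\lambda_2|^{-1}\ln(1/\delta)+O(\ln\ln(1/\delta))$ hold for a fraction of the states with $d_0\le h$ that tends to one as $h\to0$.}

\medskip
The constants in the error terms depend on the initial state. The proof uses only that $W$ is symmetric and stochastic, so it applies to other networks as well.

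Part (a) is not a consequence of linear stability. When $|m_n|$ is comparable to $|u_n|$, the linearization of (\ref{mu}) fails, however close the orbit is to the diagonal, and the distance is roughly squared in one step. One must show that almost no orbit does this infinitely often. Slow approach to the critical point is a familiar requirement in interval dynamics \cite{bc}. Related results for attracting polynomial skew products are in \cite{ji,jishen}. There the transversal variable evolves autonomously, which is not the case here. We shall use the summation of moduli of Branner and Hubbard \cite{bh} and a rescaling in the spirit of Zalcman \cite{zalcman}.

We need three classical facts \cite{complex}.
\begin{itemize}
\item[(F1)] Let $\phi$ be holomorphic with $|\phi|\le M$ on $|\zeta|\le3$. If $|\phi|\ge y>0$ at a point of $[-1,1]$, then $\phi$ has at most $C\ln(M/y)$ zeros in $[-1,1]$ (Jensen's formula).
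\item[(F2)] If such a function satisfies $|\phi|\le y\le M$ on a subset of $[-1,1]$ of length at least $1$, then $|\phi|\le M^{1-\omega}y^\omega$ on $|\zeta|\le2$, with an absolute constant $\omega\in(0,1)$ (two-constants theorem).
\item[(F3)] A set surrounded by disjoint nested annuli in a disc of radius $1$, whose moduli add up to $M$, has diameter at most $Ce^{-2\pi M}$ (Gr\"otzsch).
\end{itemize}

\noindent\emph{Proof.} (i) \emph{Regular states.} Let $b>0$ be small in terms of $N$ and $\mu\in(0,1/2)$. Call $z_0\in[-1,1]^N$ \emph{$b$-regular up to time $n$} if
\[
|u_0|\le b^{10},\qquad s_0\ge b,\qquad |m_k|\ge b(k+1)^{-2}\quad(k<n),
\]
and \emph{$b$-regular} if this holds for all $n$. Put $J_k=\prod_{l<k}4m_l$ and $U_k=u_k/(\mu^kJ_k)$. By (\ref{mu}),
\begin{equation}
U_{k+1}=\mu^{-1}W(U_k+E_k),\qquad E_k=P(u_kU_k)/2m_k .\label{U}
\end{equation}
For $k\le n$ we have
\begin{equation}
|U_k|\le2|u_0|,\qquad \frac12\le\frac{s_0|J_k|}{2^ks_k}\le2,\qquad |u_k|\le4b^9(2\mu)^k .\label{reg}
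\end{equation}
Indeed, the first two bounds imply the third. The third, at the earlier times, gives $\sum_{l<k}|u_l|/|m_l|\le Cb^8$, and this gives the first two at time $k$ through (\ref{U}) and (\ref{s}).

Equation (\ref{s}) also gives $s_{l+1}\ge1.9|m_l|s_l$. So $s_{l+1}\ge s_l$ if $|m_l|\ge3/5$, and $s_{l+1}\ge|m_l|$ otherwise. Hence
\begin{equation}
s_k\ge b(k+1)^{-2}.\label{slow}
\end{equation}
Let a dot denote differentiation along a curve of initial states. From $\dot z_{k+1}=4m_kW[(1+u_k/m_k)\dot z_k]$ we obtain
\begin{equation}
|\dot z_k/J_k-W^k\dot z_0|\le Cb^8|\dot z_0| .\label{tan}
\end{equation}
In particular, $|\dot m_k|\ge2^{k-2}s_k|\dot m_0|$ whenever $|\dot u_0|\le|\dot m_0|$.

For a $b$-regular state, $|E_k|\le Cb^8|u_0|(k+1)^2(2\mu)^k$. Let $Q$ project onto the transversal eigenvectors of $W$ with eigenvalue $\pm\mu$. The matrix $W/\mu$ is an isometry on the range of $Q$ and a strict contraction on the other transversal modes. So $|U_k|$ converges to a limit
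\begin{equation}
A\ge|Qu_0|-Cb^8|u_0| .\label{A}
\end{equation}
By (\ref{s}), $|J_k|/(2^ks_k)$ has a positive limit. Thus $A>0$ implies (\ref{law}). With (\ref{slow}), it also implies
\[
C^{-1}(n+1)^{-2}e^{n\lambda_2}\le d_n\le Ce^{n\lambda_2},
\]
where $C$ depends on the state. This gives $t_s=|\lambda_2|^{-1}\ln(1/\delta)+O(\ln\ln(1/\delta))$. The same conclusions hold if only some iterate of the initial state is $b$-regular with $A>0$.

(ii) \emph{Most points of a curve along the diagonal are regular.} Let $z_0(\zeta)$ be holomorphic on $|\zeta|\le4$, real for real $\zeta$, with $\|z_0\|\le5$. Let $X\subset[-1,1]$ be the set where
\[
z_0\in[-1,1]^N,\qquad |u_0|\le b^{10},\qquad |\dot m_0|\ge\max\{\sqrt b,|\dot u_0|\}.
\]
We show that the points of $X$ which are not $b$-regular have total length $O(\sqrt b\ln(1/b))$.

Consider the points of $X$ that are regular up to time $k$ and have $|m_k|<b(k+1)^{-2}$. At these points $s_k\ge1/2$, so $|\dot m_k|\ge2^{k-3}\sqrt b$. On the whole disc, $\|z_k\|\le15^{2^k}$. If such points exist, (F1) applied to $\dot m_k$ divides $[-1,1]$ into at most $C(2^k+\ln(1/b))$ intervals on which $m_k$ is monotone. In each interval they occupy a length at most $C\sqrt b\,2^{-k}(k+1)^{-2}$. Summing over $k$ gives the stated bound. The condition $s_0<b$ implies $1-b^2<|m_0|\le1$, and the same argument bounds its contribution by $Cb^{3/2}\ln(1/b)$.

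Apply this to the lines $z_0=\zeta+u_0$, with $b=(2h)^{1/10}$. By (\ref{A}), $A>0$ outside a vanishing fraction of the directions of $u_0$. This proves (b).

(iii) \emph{The amplitude $A$ is almost never zero.} From now on $\mu<1/4$. After one step every orbit lies in the range $\mathcal V$ of $W$, which contains the diagonal. The polynomial map $z\mapsto WT(z)$, taken from $\mathbb R^N$ to $\mathcal V$ or from $\mathcal V$ to itself, has surjective differential at nonzero points of the diagonal, hence almost everywhere. So preimages of null subsets of $\mathcal V$ are null, and we may work in $\mathcal V$.

Fix $b$ and a unit eigenvector $e$ in the range of $Q$. At a $b$-regular state with $A=0$, Eq.~(\ref{U}) gives
\[
|e\cdot U_k|\le\sum_{l\ge k}|E_l|\le Cb^{18}(k+1)^2(2\mu)^k .
\]
Take $\dot z_0=e$ and $Y_k=\dot u_k/(\mu^kJ_k)$. Then $Y_0=e$ and
\[
Y_{k+1}=\mu^{-1}W\Big(Y_k+\frac{\dot m_kU_k+P(u_kY_k)}{m_k}\Big).
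\]
By (\ref{reg}) and (\ref{tan}), $|\dot m_k/m_k|\le4b^{-2}(k+1)^22^k$, so $|Y_k|\le C(k+1)^22^k$. Therefore $|e\cdot Y_k|$ changes at step $k$ by at most $Cb^8(k+1)^4(4\mu)^k$, and it stays above $1/2$. Using (\ref{reg}) and (\ref{slow}) we find, with $C$ now depending on $b$,
\[
|e\cdot u_k|\le C(k+1)^2(2\mu)^{2k},\qquad |e\cdot\dot u_k|\ge C^{-1}(k+1)^{-2}(2\mu)^k .
\]
On a line parallel to $e$, the function $e\cdot u_k$ is a polynomial of degree at most $2^k$. The two inequalities can thus hold together only on a set of length $C(k+1)^4(4\mu)^k$, which tends to zero. By Fubini's theorem, the $b$-regular states with $A=0$ form a null set.

It remains to show that almost every orbit has a $b$-regular iterate, with $b$ small and taken from a fixed countable set. By (\ref{lip}) and Fubini's theorem, it suffices to do so on each line $z_0(t)=t+u_0$ with $|u_0|\le h_0$, where $h_0$ is a small constant. Fix an interior point $t_0$ of the segment of this line inside $[-1,1]^N$. We mark its orbit by a star and allow $t$ to be complex.

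(iv) \emph{Nested discs around $t_0$ shrink quickly.} Starting from $h_0$ and $\Lambda_0=6000$, define
\[
R_k=\Lambda_kh_k,\qquad h_{k+1}=4\mu(|m_k^*|+R_k+h_k)h_k .
\]
Call step $k$ \emph{critical} if $|m_k^*|<20R_k$, and in that case put $\Lambda_{k+1}=20$. Otherwise put $\Lambda_{k+1}=\min\{2\Lambda_k,6000\}$. By (\ref{mu}), $|u_k^*|\le h_k$. Fix $\nu\in(4\mu,1)$. For small $h_0$ we have $h_{k+1}\le\nu h_k$ and $R_k\le1$.

At a critical step, $q_k^*\le Ch_k$ and $h_{k+1}\le22R_kh_k\le Ch_k^2$. If $k'$ is the next critical step, then $1/2\le s_{k'}^*\le2^{k'-k}q_k^*$. With $H_k=\log_2(1/h_k)$, this gives
\[
k'-k\ge H_k-C,\qquad H_{k'}\ge2H_k-C+(H_k-C)\log_2(1/\nu)\ge\sigma H_k
\]
for a constant $\sigma>2$, if $h_0$ is small. So the gaps are long enough that $\Lambda_k=6000$ at every critical step, and the $j$th gap is at least $\sigma^j$. The number $j_k$ of critical steps before time $k\ge1$ therefore satisfies
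\begin{equation}
2^{j_k}\le Ck^\beta,\qquad \beta=\ln2/\ln\sigma<1 .\label{deg}
\end{equation}

Let $p_k(t)=m_k(t)-m_k^*$, a polynomial of degree $2^k$. Let $\Omega_k$ be the component of $\{|p_k|<R_k\}$ containing $t_0$, which is a topological disc. We prove by induction that $|u_k|\le h_k$ on its closure, and that $p_k$ takes each value at most $2^{j_k}$ times in it. If this holds at time $k$, then (\ref{mu}) gives, on that closure,
\[
|u_{k+1}|\le h_{k+1},\qquad |p_{k+1}-2p_k(p_k+2m_k^*)|\le4h_k^2 .
\]
Let $R=R_k/4$ if step $k$ is critical and $|m_k^*|>R_k/4$, and let $R=R_k$ in all other cases. Let $\Omega\subset\Omega_k$ be the component of $\{|p_k|<R\}$ containing $t_0$. On its boundary,
\begin{equation}
|2p_k(p_k+2m_k^*)|>\tfrac32R_{k+1}+4h_k^2 .\label{rouche}
\end{equation}
Indeed, at a critical step the left side is at least $R_k^2/8$ and the right side is less than $0.12R_k^2$. At any other step the left side is at least $3.9|m_k^*|R_k$ and the right side is less than $3.2|m_k^*|R_k$.

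The factor $p_k+2m_k^*$ can vanish in $\Omega$ only at a critical step. By (\ref{rouche}) and Rouch\'e's theorem, $p_{k+1}$ takes each value of modulus less than $\frac32R_{k+1}$ at most $2^{j_{k+1}}$ times in $\Omega$. Its modulus exceeds $\frac32R_{k+1}$ on $\partial\Omega$, so the closure of $\Omega_{k+1}$ lies in $\Omega$. This completes the induction.

Give the part of $\Omega$ where $R_{k+1}<|p_{k+1}|<\frac32R_{k+1}$ the metric $|dp_{k+1}/p_{k+1}|$. Its area is at most $2\pi2^{j_{k+1}}\ln\frac32$. Every path from $\partial\Omega_{k+1}$ to $\partial\Omega_k$ has length at least $\ln\frac32$ in it. The annulus between these two curves thus has modulus at least $2^{-j_{k+1}}\ln(3/2)/2\pi$. By (\ref{deg}) and (F3),
\begin{equation}
{\rm diam}\,\Omega_n\le C\exp(-n^{1-\beta}/C).\label{diam}
\end{equation}

(v) \emph{These discs contain orbits that escape quickly.} We have $h_{k+1}\ge4\mu q_k^*h_k$ and $s_{k+1}^*\le2q_k^*s_k^*$, so $h_n\ge h_0(2\mu)^ns_n^*$. Either $s_n^*\ge1/2$ infinitely often, or $q_n^*>1/2$ for all large $n$. In both cases $h_n\ge(2\mu)^n/C$ for infinitely many $n$, where $C$ may now depend on $t_0$. For such an $n$, choose $t\in\partial\Omega_n$ with $p_n(t)=iR_n$.

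Let $\rho(m)$ be the distance from $m\in\mathbb C$ to $[-1,1]$. At time $n$ the chosen orbit satisfies $\rho(m)=R_n\ge20|u|$. We have
\[
\rho(T(m))=\min_{-1\le y\le1}2|m-y||m+y|\ge2|m|\rho(m).
\]
As long as $\rho(m)\ge20|u|$, the term $2v$ in (\ref{mu}) has modulus at most $\rho(T(m))/400$. One step then multiplies $\rho(m)$ by at least $1.99|m|$ and $|u|$ by at most $1.05|m|$. So the inequality $\rho(m)\ge20|u|$ persists.

The Green function $\Gamma(m)=\ln|m+\sqrt{m^2-1}|$ is positive and harmonic off $[-1,1]$, and $\Gamma(T(m))=2\Gamma(m)$. Harnack's inequality on the disc of radius $\rho(T(m_k))$ about $T(m_k)$ gives $\Gamma(m_{k+1})\ge1.9\,\Gamma(m_k)$ for $k\ge n$. Since $\Gamma(m_n)\ge R_n/2$ and $|m|\ge\sinh\Gamma(m)$, the orbit reaches $|m|>2$ by time $Cn$.

Let $\Theta(r)$ be the first time $k$ at which $\|z_k(t)\|>2$ for some $t$ with $|t-t_0|\le r$. It is nonincreasing in $r$ and tends to infinity as $r\to0$. By (\ref{diam}), $\Theta(r)\le C[\ln(1/r)]^{1/(1-\beta)}$ along a sequence $r\to0$. Hence, for every $\gamma\in(0,1)$, there are arbitrarily small $r$ with
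\begin{equation}
\Theta(r/4)\le(1+\gamma)\Theta(r).\label{doub}
\end{equation}
Otherwise $\Theta(r)$ would grow at least as a power of $1/r$.

(vi) \emph{Rescaling.} For such an $r$, put $n=\Theta(r)-1$ and $Z(\zeta)=z_n(t_0+r\zeta/4)$. Then $\|Z\|\le2$ on $|\zeta|\le4$. By (\ref{doub}), some $Z(\zeta)$ with $|\zeta|\le1$ leaves the region $\|z\|\le2$ within $\gamma n+2$ steps, whereas $Z(0)$ stays in $[-1,1]^N$. The dynamics is $8$-Lipschitz in that region, so
\begin{equation}
\max_{|\zeta|\le1}\|\dot Z\|\ge8^{-\gamma n-2}.\label{big}
\end{equation}

By (\ref{lip}), $|PZ|\le(4\mu)^n$ on $[-1,1]$. Then (F2) and Cauchy's estimate give $|P\dot Z|\le C(4\mu)^{\omega n}$ on $|\zeta|\le1$. Set $b=(4\mu)^{\omega n/20}$, so that both bounds are below $b^{10}$ for large $n$. Suppose that the site average of $\dot Z$ had modulus below $\sqrt b$ on half of $[-1,1]$. Then (F2) would give $\|\dot Z\|\le Cb^{\omega/2}$ on the unit disc. This contradicts (\ref{big}) for large $n$, once $\gamma$ is chosen with $8^{-\gamma}>(4\mu)^{\omega^2/40}$.

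So the set $X$ of part (ii), for the curve $Z$, has length at least $1$. It follows that the points with a regular iterate fill at least one third of arbitrarily small intervals centered at $t_0$. As $t_0$ was arbitrary, their complement has no density point inside the segment, and is null. The values of $b$ that we used form a countable set depending only on $\mu$.

Parts (i) and (iii) now give (\ref{law}) and the first relation in (\ref{main}). By (\ref{lip}), $t_s\le C+\ln(1/\delta)/|\ln4\mu|$ for all initial states. The second relation follows by dominated convergence. \hfill$\square$

\medskip
Theorem 2 covers most of the parameters for which the correlation was measured. For $\alpha<1$, each off-diagonal entry of $K$ is at least $(1-\alpha)/(N-1)$, so $|\kappa_k|\le\alpha+1/(N-1)$. Two of the three dispersion diagrams in \cite{pinto} have $\varepsilon=1$, one with $\alpha=0$ and varying $N$, the other with $N=501$ and $\alpha\le0.2$. Both lie in the region $D<2$, except for the single size $N=5$. The third has $\alpha=0$ and lies in that region for $\varepsilon\ge3/4$. In the limit of high precision, all these points fall on one straight line, whose slope $\log_2(1/\delta)$ involves no fitting.

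For global coupling we have $\mu=|1-\varepsilon N/(N-1)|$. The leading term of $\langle t_s\rangle$ is then smallest at $\varepsilon=1-1/N$ and increases beyond it. This reproduces the turning point $0.8$ seen for $N=5$, and shows that it stays below $\varepsilon=1$ for every $N$. At $\varepsilon=1$ and $N\ge7$, Eq.~(\ref{main}) becomes
\[
\langle t_s\rangle\sim\frac{\ln(1/\delta)}{\ln[(N-1)/2]}\qquad(\delta\to0).
\]
The leading term therefore keeps decreasing in the very case where saturation was reported. Here $d_1\le\sqrt N/[2(N-1)]$, so at fixed $\delta$ a large enough lattice synchronizes in one step.

In summary, we have obtained two laws for the synchronization time of logistic maps with power law coupling. In large lattices with $3/4<\varepsilon<1$ it is fixed by the mean field variance to within one iteration, whatever the range of the interaction inside the synchronization domain, and it is of order $\ln N$. At fixed size and $1<D<2$, each binary digit of precision costs asymptotically $D-1$ iterations. The two limits are different: under the hypotheses of Theorem 1 the dimension $D\le1+\ln2/|\lambda_2|$ stays bounded while $t_s$ diverges, so $D$ alone cannot determine the time uniformly in $N$. We have not treated the limit $N\to\infty$ for $1/2<\varepsilon\le3/4$. For $D\ge2$ we have proved only the local statement (b), and whether (\ref{law}) then holds for almost every synchronizing orbit remains open.

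\begin{thebibliography}{99}
\bibitem{kaneko} \emph{Theory and Applications of Coupled Map Lattices}, edited by K. Kaneko (Wiley, Chichester, 1993).
\bibitem{sync} A. Pikovsky, M. Rosenblum and J. Kurths, \emph{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, Cambridge, 2001).
\bibitem{pinto} S. E. de S. Pinto, J. T. Lunardi, A. M. Saleh and A. M. Batista, Phys. Rev. E \textbf{72}, 037206 (2005). We refer to the version arXiv:nlin/0504015.
\bibitem{spectrum} C. Anteneodo, S. E. de S. Pinto, A. M. Batista and R. L. Viana, Phys. Rev. E \textbf{68}, 045202(R) (2003); C. Anteneodo, A. M. Batista and R. L. Viana, Phys. Lett. A \textbf{326}, 227 (2004).
\bibitem{anteneodo} C. Anteneodo, A. M. Batista and R. L. Viana, arXiv:nlin/0504012.
\bibitem{cencini} M. Cencini and A. Torcini, Physica D \textbf{208}, 191 (2005).
\bibitem{pereira} R. F. Pereira, S. E. de S. Pinto and S. R. Lopes, arXiv:1004.3160.
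\bibitem{basins} J. C. Alexander, J. A. Yorke, Z. You and I. Kan, Int. J. Bifurcation Chaos \textbf{2}, 795 (1992); P. Ashwin, J. Buescu and I. Stewart, Nonlinearity \textbf{9}, 703 (1996).
\bibitem{lin} W.-W. Lin and Y.-Q. Wang, Int. J. Bifurcation Chaos \textbf{21}, 1493 (2011).
\bibitem{chaos} R. Cheng, arXiv:2608.25772; G. Tenaglia and M. Tanzi, arXiv:2609.05769.
\bibitem{meanfield} K. Kaneko, Physica D \textbf{55}, 368 (1992).
\bibitem{ky} J. L. Kaplan and J. A. Yorke, in Lecture Notes in Mathematics, Vol. 730 (Springer, Berlin, 1979), p. 204.
\bibitem{bc} M. Benedicks and L. Carleson, Ann. Math. \textbf{122}, 1 (1985).
\bibitem{ji} Z. Ji, arXiv:1802.05972.
\bibitem{jishen} Z. Ji and W. Shen, arXiv:2209.01715.
\bibitem{bh} B. Branner and J. H. Hubbard, Acta Math. \textbf{169}, 229 (1992).
\bibitem{zalcman} L. Zalcman, Amer. Math. Monthly \textbf{82}, 813 (1975).
\bibitem{complex} L. V. Ahlfors, \emph{Conformal Invariants} (McGraw-Hill, New York, 1973); T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995). The exponent in (F2) is uniform because a compact real set has capacity at least one quarter of its length.
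\end{thebibliography}

\end{document}
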